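\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Validity of Imbens--Manski Inference\\ for Parameters with Nonsmooth Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper extends the confidence interval (CI) of \citet{IM} to identified sets whose endpoints are not differentiable, such as minima and maxima of several estimable quantities. The existing theory for that CI needs jointly normal bounds estimators, and this requirement fails at a kink. We require only two one-sided $p$-values whose normal scores are, in the limit, half-median-unbiased $1$-Lipschitz functions of a Gaussian vector.

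We obtain two results. First, the Imbens--Manski calibration is uniformly valid throughout this class, with no pretest and no tuning parameter. The proof rests on a two-sided Gaussian isoperimetric inequality. The result covers union, intersection, and min--max bounds. It also shows that pooling the bootstrap or posterior draws of a quasiconcave lower bound and a quasiconvex upper bound gives a valid percentile interval, even where the bootstrap is inconsistent. Second, when the $p$-values are ordered, the CI lies inside the usual interval that spends $\alpha/2$ on each side. It retains the power of the original CI in regular problems, and no monotone symmetric rule that is valid on the same class is shorter.
\end{abstract}

\section{Introduction}

This paper concerns inference on a scalar parameter $\theta_0(P)$ whose identified set is an interval $[\theta_l(P),\theta_u(P)]$. The standard procedure is due to \citet{IM}. It widens the estimated bounds by a critical value that falls continuously from the two-sided to the one-sided normal quantile as the estimated interval lengthens. Its uniform validity has been proved when the two bounds estimators are jointly asymptotically normal and their difference is superefficient near point identification \citep{IM,S09}.

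Many bounds used in practice are not smooth. Minima and maxima appear in difference-in-differences with relaxed parallel trends \citep{RR,Ye}, in sensitivity analysis \citep{CHR,ZSB}, and in intersection bounds \citep{CLR13}. At a kink no regular estimator exists \citep{HP}, sample analogs are not asymptotically normal, and the bootstrap is inconsistent \citep{FS}. \citet[Section 2]{S20} points out that the normality assumption is unlikely to hold for intersection bounds and holds for projected identified sets only in benign cases. To our knowledge, it has remained open whether the Imbens--Manski calibration can be used in such problems without a pretest or a tuning sequence. We show that it can.

Our power comparison draws on the analysis of \citet{BGOV}, henceforth BGOV. Building on \citet[Lemma 3]{S09}, they show that ordered, jointly normal estimators of a short interval must be perfectly correlated with equal variances. Along drifting sequences, the problem then reduces to one in which a single normal variable moves both bounds together. BGOV use this reduction to compare the power of several CIs in smooth problems. We prove coverage in nonsmooth ones. At a kink the one-variable experiment is no longer the limit of the problem, but it turns out to be the worst case.

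For our first result, we write the Imbens--Manski CI in terms of two one-sided $p$-values. We prove that it is uniformly valid whenever their normal scores behave like half-median-unbiased $1$-Lipschitz functions of a Gaussian vector of any dimension. We verify this condition for two constructions. One uses $t$-statistics and applies to any bounds built from finitely many minima and maxima. The other applies to a quasiconcave lower bound and a quasiconvex upper bound: pool the bootstrap draws of the two bounds, and report the ordinary percentile interval.

Our second result describes length and power. For ordered $p$-values, the CI is contained in every sample in the interval that spends $\alpha/2$ on each side. It approaches the interval that spends $\alpha$ on each side as soon as the estimated bounds are a few standard errors apart. In the regular problems of BGOV, it has the same limiting power as the original CI.

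The usual method for union bounds takes the union of two-sided intervals \citep{BH,CHR} or uses a percentile version of it \citep{ZSB}. These are the $\alpha/2$ intervals just mentioned. \citet{CLR09} and \citet{Ye} adapt the Imbens--Manski idea to intersection and union bounds, respectively, but move from $\alpha/2$ to $\alpha$ through a tuning sequence. \citet{JD} apply the Imbens--Manski formula to the components of an intersection bound that bind in the sample, which does not account for ties. \citet{Bei} develops a conditional procedure for finite unions that involves a user-chosen level, and \citet{CS} give tuning-free tests for moment inequalities, which include intersection bounds but not union bounds. Procedures tailored to one of these structures can be shorter than ours when many components are nearly tied, and we do not claim to dominate them. Our contribution is a single tuning-free calibration that is valid for all of these structures and their combinations.

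The rest of the paper proceeds in three sections. Section \ref{sec:setup} gives the setup and defines the CI, Section \ref{sec:main} states the results on coverage and power, and Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Setup}\label{sec:setup}

The data are a sample of size $N$ from $P\in\mathcal P$, and $\Theta_I(P)=[\theta_l(P),\theta_u(P)]$ is nonempty. We fix $\alpha\in(0,1/2)$. A confidence set $CI$ is \emph{uniformly asymptotically valid} if
\begin{equation}\label{eq:valid}
\liminf_{N\to\infty}\ \inf_{P\in\mathcal P}\ \inf_{\theta\in\Theta_I(P)}P(\theta\in CI)\ \ge\ 1-\alpha,
\end{equation}
and \emph{uniformly asymptotically exact} if equality holds.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function, $Q=1-\Phi$, and $\gamma_d$ for the standard Gaussian measure on $\R^d$. Uniform convergence in distribution is understood in the bounded Lipschitz metric. For $y\in[0,\infty]$, the Imbens--Manski critical value $G(y)$ is the unique $c>0$ with
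\begin{equation}\label{eq:G}
Q(c)+Q(c+y)=\alpha .
\end{equation}

\subsection{Lipschitz bounds setup (LBS)}

The researcher has two nondecreasing random functions $H_l,H_u:\R\to[0,1]$. Here $H_l(\theta)$ is a $p$-value for $\theta_l(P)\le\theta$, and $1-H_u(\theta)$ is a $p$-value for $\theta_u(P)\ge\theta$. With normal estimators and standard errors $\hat s_l,\hat s_u$, these would be
\begin{equation}\label{eq:normal}
H_l(\theta)=\Phi\big((\theta-\hat\theta_l)/\hat s_l\big),\qquad H_u(\theta)=\Phi\big((\theta-\hat\theta_u)/\hat s_u\big).
\end{equation}
We call the pair \emph{ordered} if $H_u\le H_l$. Our coverage results do not require this.

\begin{definition}[LBS or Lipschitz Bounds Setup]\label{def:LBS}
Let $\mathcal L_0$ be the set of laws of $(\Phi(f(Z)),\Phi(g(Z)))$, where $d\ge1$ is arbitrary, $Z\sim\gamma_d$, and
\begin{enumerate}[(a)]
\item $f,g:\R^d\to\R$ are $1$-Lipschitz for the Euclidean norm,
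\item $\Pr(f(Z)<0)\le1/2$ and $\Pr(g(Z)>0)\le1/2$.
\end{enumerate}
Let $\mathcal L$ be the weak closure of $\mathcal L_0$ among laws on $[0,1]^2$. The pair $(H_l,H_u)$ satisfies LBS if, for all sequences $P_N\in\mathcal P$ and $\theta_N\in\Theta_I(P_N)$, every subsequential limit law of $(H_l(\theta_N),H_u(\theta_N))$ under $P_N$ belongs to $\mathcal L$.
\end{definition}

Jointly normal estimators correspond to affine $f$ and $g$. Condition (a) is much weaker, and it is preserved by minima and maxima. Condition (b) is half-median-unbiasedness in the sense of \citet{CLR13}: each bound estimator falls on the wrong side of its target at most half of the time.

We give two sets of primitive conditions. The first concerns bounds made of finitely many pieces.

\begin{assumption}[Min--max bounds]\label{ass:minmax}
There are parameters $\lambda_1(P),\dots,\lambda_J(P)$ and nonempty collections $\mathcal I_l,\mathcal I_u$ of nonempty subsets of $\{1,\dots,J\}$ such that
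\[
\theta_l(P)=\min_{I\in\mathcal I_l}\max_{j\in I}\lambda_j(P),\qquad
\theta_u(P)=\max_{I\in\mathcal I_u}\min_{j\in I}\lambda_j(P).
\]
There are estimators $\hat\lambda_j$, standard errors $\hat s_j>0$, and an estimated correlation matrix $\hat\Omega$ such that, uniformly in $P\in\mathcal P$,
\begin{enumerate}[(a)]
\item $((\hat\lambda_j-\lambda_j(P))/\hat s_j)_{j\le J}\overset{d}{\to}\mathcal N(0,\Omega(P))$ for a possibly singular correlation matrix $\Omega(P)$,
\item $\hat\Omega\overset{p}{\to}\Omega(P)$, and $\hat s_j/s_{j,N}(P)\overset{p}{\to}1$ for some constants $s_{j,N}(P)>0$.
\end{enumerate}
\end{assumption}

Let $m_I(\Omega)$ be the median of $\max_{j\in I}\xi_j$ for $\xi\sim\mathcal N(0,\Omega)$, and let $t_j(\theta)=(\theta-\hat\lambda_j)/\hat s_j$. Under Assumption \ref{ass:minmax} we use
\begin{equation}\label{eq:Hminmax}
\begin{aligned}
H_l(\theta)&=\Phi\Big(\max_{I\in\mathcal I_l}\Big\{\min_{j\in I}t_j(\theta)+m_I(\hat\Omega)\Big\}\Big),\\
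H_u(\theta)&=\Phi\Big(\min_{I\in\mathcal I_u}\Big\{\max_{j\in I}t_j(\theta)-m_I(\hat\Omega)\Big\}\Big).
\end{aligned}
\end{equation}
The median correction is that of \citet{CLR13}, without their inequality selection step.

Intersection bounds arise when each collection has one member. Union bounds, by which we mean $[\min_j\lambda_j,\max_j\lambda_j]$, arise when both collections consist of all singletons. In that case $m_I=0$, no correlations are needed, and the pair is ordered. More generally, every continuous piecewise affine function has both a min--max and a max--min representation in terms of its pieces \citep{Ov}. Assumption \ref{ass:minmax} therefore covers such functions of an asymptotically normal vector, provided the estimator of each piece is nondegenerate.

The second set of conditions allows infinitely many pieces and curved boundaries.

\begin{assumption}[Convex bounds]\label{ass:convex}
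We have $\theta_l(P)=\ell(\beta(P))$ and $\theta_u(P)=u(\beta(P))$, where $\ell,u:\R^d\to\R$ are Borel functions such that $\{\ell>\theta\}$ and $\{u<\theta\}$ are convex for every $\theta$. There are an estimator $\hat\beta$ and a bootstrap or posterior draw $\beta^*$ such that, uniformly in $P\in\mathcal P$,
\begin{enumerate}[(a)]
\item $\sqrt N(\hat\beta-\beta(P))\overset{d}{\to}\mathcal N(0,\Sigma(P))$, where the eigenvalues of $\Sigma(P)$ are bounded away from zero and infinity,
\item the law of $\sqrt N(\beta^*-\hat\beta)$ given the data converges to $\mathcal N(0,\Sigma(P))$ in probability.
\end{enumerate}
\end{assumption}

Writing $P^*$ for probability given the data, under Assumption \ref{ass:convex} we use
\begin{equation}\label{eq:Hboot}
H_l(\theta)=P^*(\ell(\beta^*)\le\theta),\qquad H_u(\theta)=P^*(u(\beta^*)<\theta).
\end{equation}
This pair is ordered if $\ell\le u$. Note that the bootstrap is assumed to be consistent for $\hat\beta$, but not for the estimated bounds.

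\begin{example}\label{ex:did}
Let $\beta_0$ be a difference-in-differences estimand, and let $\beta_1,\dots,\beta_T$ be pre-treatment violations of parallel trends. If the post-treatment violation is at most $M>0$ times the largest earlier one, as in \citet{RR}, then
\[
\Theta_I(P)=\Big[\beta_0-M\max_{1\le t\le T}|\beta_t|,\ \ \beta_0+M\max_{1\le t\le T}|\beta_t|\Big].
\]
These are union bounds with pieces $\beta_0\pm M\beta_t$, and they also have the form in Assumption \ref{ass:convex}. Their sample analogs are ordered. However, if pre-treatment trends are parallel, the identified set is a point while $\sqrt N(\hat\theta_u-\hat\theta_l)$ has a nondegenerate limit. Normality and superefficiency thus both fail in the leading case.
\end{example}

\subsection{Confidence intervals (CIs)}

The interval we study is
\begin{equation}\label{eq:CI}
CI_\alpha=\big\{\theta:\ \alpha\le H_l(\theta)+H_u(\theta)\le2-\alpha\big\}.
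\end{equation}
Since $H_l+H_u$ is monotone, each endpoint is found by a one-dimensional search. For \eqref{eq:normal} with $\hat\theta_l\le\hat\theta_u$ and a common standard error $\hat s$, equation \eqref{eq:G} gives
\begin{equation}\label{eq:IM}
CI_\alpha=[\hat\theta_l-\hat s\hat c,\ \hat\theta_u+\hat s\hat c],\qquad \hat c=G\big((\hat\theta_u-\hat\theta_l)/\hat s\big),
\end{equation}
which is the formula of \citet{IM}. For \eqref{eq:Hboot}, $CI_\alpha$ runs from the $\alpha/2$ quantile to the $1-\alpha/2$ quantile of the equal mixture of $\ell(\beta^*)$ and $u(\beta^*)$, up to conventions at the endpoints.

Our benchmark is the interval that spends a fixed level $a$ on each side,
\[
S_a=\big\{\theta:\ H_l(\theta)\ge a,\ H_u(\theta)\le1-a\big\}.
\]
For union bounds and \eqref{eq:Hminmax}, $S_{\alpha/2}$ is the convex hull of the union of the two-sided CIs. For \eqref{eq:Hboot}, it is a percentile interval of the type used by \citet{ZSB}. The shorter interval $S_\alpha$ can have coverage $1-2\alpha$ under point identification.

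\section{Main results}\label{sec:main}

\subsection{Uniform coverage}

Our coverage results follow from one inequality, which is free of the dimension.

\begin{theorem}[Gaussian inequality]\label{thm:gauss}
Let $\alpha\in(0,1/2)$. If the law of $(W_l,W_u)$ belongs to $\mathcal L$, then
\[
\Pr(W_l+W_u\le\alpha)+\Pr(W_l+W_u\ge2-\alpha)\ \le\ \alpha .
\]
Equality holds for $(W_l,W_u)=(\Phi(Z),\Phi(Z-y))$, where $Z\sim\mathcal N(0,1)$ and $y\in[0,\infty]$.
\end{theorem}

The equality cases displayed in Theorem \ref{thm:gauss} are the limit experiments of BGOV. The theorem also has a finite-sample consequence. Suppose that $\hat\theta_l\le\hat\theta_u$ are any half-median-unbiased $s$-Lipschitz functions of a standard Gaussian vector. Then the unmodified interval \eqref{eq:IM}, with $\hat s=s$, covers each point of the identified set with probability at least $1-\alpha$.

To see the difficulty, note that the estimated width decides how the level $\alpha$ is divided between the two sides. In BGOV this width is asymptotically nonrandom. Here it is random and can depend nonlinearly on the estimation error. The Gaussian isoperimetric inequality \citep{ST,Bo} bounds each of the two probabilities by $\alpha$, which gives only $2\alpha$ in total. Lemma \ref{lem:iso} in the appendix is a two-sided version of that inequality, in which the distances to two sets may trade off from point to point. We prove it by splitting the Gaussian measure into one-dimensional pieces, using the localization method of \citet{LS} in the form given by \citet{Kl}. On each piece, as in BGOV, one normal variable drives both bounds.

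\begin{theorem}[Uniform validity]\label{thm:valid}
Let $\alpha\in(0,1/2)$.
\begin{enumerate}[(a)]
\item If $(H_l,H_u)$ satisfies LBS, then $CI_\alpha$ is uniformly asymptotically valid.
\item Under Assumption \ref{ass:minmax}, the pair \eqref{eq:Hminmax} satisfies LBS.
\item Under Assumption \ref{ass:convex}, the pair \eqref{eq:Hboot} satisfies LBS.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:valid} places no restriction on the length of the identified set or on ties among its components.

Part (c) also has a Bayesian reading. If $\beta^*$ is a posterior draw, $CI_\alpha$ is the equal-tailed credible interval under the prior that, given $\beta$, puts mass $1/2$ on each endpoint of the identified set. Credible sets based on conditional priors with densities typically undercover in partially identified models \citep{MS}. The frequentist justification of the multiple-prior approach of \citet{GK} uses differentiable bounds, and posterior and sampling distributions disagree at kinks \citep{KMPV}. Part (c) exhibits a single prior whose credible intervals are uniformly valid under Assumption \ref{ass:convex}, with no differentiability.

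\begin{remark}
In a Gaussian model with known nonsingular covariance, the Lipschitz condition can always be arranged. Let $\tilde\theta_l(x)$ and $\tilde\theta_u(x)$ be any half-median-unbiased estimators, written as functions of the whitened data $x$. Put $K_l=\{\tilde\theta_l>\theta\}$ and $K_u=\{\tilde\theta_u<\theta\}$. For $\theta\in\Theta_I(P)$, the signed distances
\[
f(x)=\dist(x,K_l)-\dist(x,K_l^c),\qquad g(x)=\dist(x,K_u^c)-\dist(x,K_u)
\]
satisfy conditions (a) and (b) of Definition \ref{def:LBS} after centering $x$, whenever they are finite. Theorem \ref{thm:gauss} then turns the two estimators into a valid CI.
\end{remark}

\subsection{Length and power}

The next result compares $CI_\alpha$ with the benchmark intervals, with the original Imbens--Manski CI, and with other rules based on the same $p$-values.

\begin{theorem}[Length and power]\label{thm:power}
Let $\alpha\in(0,1/2)$.
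\begin{enumerate}[(a)]
\item Let $\eta=\sup_\theta\min\{H_u(\theta),1-H_l(\theta)\}$. In every sample, $S_\alpha\subseteq CI_\alpha\subseteq S_{\alpha-\eta}$. If the pair is ordered, then also $CI_\alpha\subseteq S_{\alpha/2}$.

\item Consider a sequence $(P_N,\theta_N)$ along which $H_u(\theta_N)\le H_l(\theta_N)+o_p(1)$ and
\[
(H_l(\theta_N),H_u(\theta_N))\overset{d}{\to}(\Phi(a+Z_1),\Phi(b+Z_2)),
\]
where $a\in\R$, $b\in[-\infty,\infty)$, and $(Z_1,Z_2)$ is jointly normal with standard normal marginals. Then $y=a-b\ge0$ and
\begin{equation}\label{eq:power}
P_N(\theta_N\in CI_\alpha)\ \to\ \Phi\big(-a+y+G(y)\big)-\Phi\big(-a-G(y)\big).
\end{equation}

\item Let $D$ be a Borel subset of $\mathcal T=\{(p,q):0<q\le p<1\}$ that is decreasing for the coordinatewise order on $\mathcal T$. Consider the rule that rejects when $(W_l,W_u)\in D$ or $(1-W_u,1-W_l)\in D$. If it has level $\alpha$ under every law in $\mathcal L_0$ with $W_u\le W_l$, then $D\subseteq\{p+q\le\alpha\}$.
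\end{enumerate}
\end{theorem}

Part (a) shows that, for ordered pairs, replacing the conventional interval $S_{\alpha/2}$ by $CI_\alpha$ never costs anything. For union bounds, let $\hat\Delta=\max_j\hat\lambda_j-\min_j\hat\lambda_j$. Considering $\theta$ on either side of the midpoint of the estimated interval gives $\eta\le Q(\hat\Delta/(2\max_j\hat s_j))$, so $CI_\alpha$ approaches $S_\alpha$ quickly. With equal standard errors and $\alpha=0.05$, the critical value drops from $1.96$ to $1.77$ when $\hat\Delta$ is half a standard error, and to $1.68$ when it is one standard error.

Part (a) also carries BGOV's comparison with pretesting over to union bounds. Consider reporting $S_\alpha$ if $\hat\Delta>b_N$ and $S_{\alpha/2}$ otherwise, where $b_N/\max_j\hat s_j\overset{p}{\to}\infty$. For every small $\varepsilon>0$, this interval contains $CI_{\alpha+\varepsilon}$ with probability approaching one. Unlike $CI_\alpha$, it gains nothing over $S_{\alpha/2}$ when the width is of the order of the standard errors.

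Part (b) shows that no power is lost in regular problems. Under the conditions of BGOV, their Lemma 4 implies its hypothesis for \eqref{eq:normal} along convergent local sequences. There $-a$ is the standardized distance from $\theta_N$ up to the lower bound and $y$ is the standardized width. Formula \eqref{eq:power} is the limit that BGOV obtain for the Imbens--Manski CI, and the upper bound is symmetric.

At $a=0$, \eqref{eq:power} equals $1-\alpha$. Hence, under LBS, $CI_\alpha$ is uniformly asymptotically exact whenever $\mathcal P$ admits such a sequence with $\theta_N\in\Theta_I(P_N)$. For union bounds with vanishing standard errors, it suffices that one $P\in\mathcal P$ has $\theta_l(P)<\theta_u(P)$ and a unique smallest $\lambda_j(P)$.

Part (c) says that, apart from its boundary, the rejection region of $CI_\alpha$ is the largest among monotone symmetric rules that are valid for all ordered pairs in the class. It does not cover procedures that use information beyond the two $p$-values.

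\section{Conclusions}\label{sec:concl}

This paper shows that the Imbens--Manski calibration does not depend on normality of the bounds estimators. Half-median-unbiasedness and Lipschitz dependence on Gaussian noise are enough, because the perfectly correlated experiment isolated by BGOV is least favorable in that class. This gives tuning-free, uniformly valid CIs for min--max bounds, and a pooled percentile interval for quasiconcave lower and quasiconvex upper bounds.

For union bounds, and for the percentile construction with $\ell\le u$, the new interval is never longer than the conventional one. For bounds with intersection components we claim validity only, since the median correction can be conservative. Appendix \ref{sec:fail} shows that the Lipschitz condition cannot be dropped and that the result does not extend to $\alpha>1/2$.

\appendix
\section{Appendix}

Throughout, $\dist(w,\emptyset)=\infty$ and $Q(\infty)=0$. We write $\gamma=\gamma_1$, and $\gamma(x_1,x_2)$ for the measure of the interval $(x_1,x_2)$.

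\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
First take a law in $\mathcal L_0$, generated by $f$ and $g$. Define the open sets
\begin{align*}
A&=\{\Phi(f)+\Phi(g)<\alpha\}, & U&=\{f<0,\ g<0\},\\
B&=\{Q(f)+Q(g)<\alpha\}, & V&=\{f>0,\ g>0\}.
\end{align*}
Since $\alpha<1/2$, we have $A\subseteq U$ and $B\subseteq V$. The sets $U$ and $V$ are disjoint, and each has measure at most $1/2$ by Definition \ref{def:LBS}(b).

Fix $w\notin U\cup V$, and let $a=\max\{f(w),g(w)\}$ and $b=\min\{f(w),g(w)\}$. Then $b\le0\le a$. Put $y=a-b$ and $c=G(y)$. If $x\in A$ and $r=\|x-w\|$, the Lipschitz property gives
\[
\Phi(a-r)+\Phi(b-r)\ \le\ \Phi(f(x))+\Phi(g(x))\ <\ \alpha .
\]
The left-hand side decreases in $r$ and equals $\alpha$ at $r=c+a$, by \eqref{eq:G}. Hence $\dist(w,A)\ge c+a$. In the same way, $x\in B$ implies $Q(a+r)+Q(b+r)<\alpha$, and so $\dist(w,B)\ge c-b=c+y-a$. Therefore
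\[
Q(\dist(w,A))+Q(\dist(w,B))\ \le\ Q(c+a)+Q(c+y-a)\ \overset{(1)}{\le}\ Q(c)+Q(c+y)\ \overset{(2)}{=}\ \alpha,
\]
where (1) holds because $c>0$, $a\in[0,y]$, and $Q$ is convex on $[0,\infty)$, and (2) is \eqref{eq:G}. Lemma \ref{lem:iso} yields $\gamma_d(A\cup B)\le\alpha$, that is,
\begin{equation}\label{eq:open}
\Pr\big(|W_l+W_u-1|>1-\alpha\big)\le\alpha .
\end{equation}

The event in \eqref{eq:open} is relatively open in $[0,1]^2$, so the portmanteau theorem extends \eqref{eq:open} to every law in $\mathcal L$. Applying it at a level $\alpha'\in(\alpha,1/2)$ and letting $\alpha'\downarrow\alpha$ proves the inequality in the theorem.

For $(\Phi(Z),\Phi(Z-y))$, the two events are $\{Z\le-G(y)\}$ and $\{Z\ge G(y)+y\}$. Their probabilities add up to $\alpha$ by \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
\underline{Part (a).} Choose $P_N\in\mathcal P$, $\theta_N\in\Theta_I(P_N)$, and a subsequence along which $P_N(\theta_N\in CI_\alpha)$ converges to the left-hand side of \eqref{eq:valid}. Since $[0,1]^2$ is compact, we may assume that $(H_l(\theta_N),H_u(\theta_N))\overset{d}{\to}(W_l,W_u)$ along it. Then
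\[
\lim P_N(\theta_N\in CI_\alpha)\ \overset{(1)}{\ge}\ \Pr(\alpha<W_l+W_u<2-\alpha)\ \overset{(2)}{\ge}\ 1-\alpha,
\]
where (1) holds by the portmanteau theorem, and (2) by LBS and Theorem \ref{thm:gauss}.

\underline{Part (b).} We first check that $m_I$ is well defined and continuous. The variable $\max_{j\in I}(\Omega^{1/2}Z)_j$ is a continuous function of $Z\sim\gamma_J$, so its support is an interval and its median is unique. Its law is weakly continuous in $\Omega$, and hence so is its median.

Fix $P_N\in\mathcal P$, $\theta_N\in\Theta_I(P_N)$, and a subsequence along which $(H_l(\theta_N),H_u(\theta_N))$ converges in law. Pass to a further subsequence with $\Omega(P_N)\to\Omega$. Define
\[
h_{N,j}=\frac{\theta_N-\lambda_j(P_N)}{s_{j,N}(P_N)},\qquad
Y_{N,j}=\frac{\hat\lambda_j-\lambda_j(P_N)}{s_{j,N}(P_N)},\qquad
r_{N,j}=\frac{s_{j,N}(P_N)}{\hat s_j}.
\]
Then $t_j(\theta_N)=r_{N,j}(h_{N,j}-Y_{N,j})$. Moreover, $Y_N\overset{d}{\to}\Omega^{1/2}Z$, $r_{N,j}\overset{p}{\to}1$, and $m_I(\hat\Omega)\overset{p}{\to}m_I(\Omega)$. For $\xi\in\R^J$, let
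\begin{align*}
f_N(\xi)&=\max_{I\in\mathcal I_l}\Big\{\min_{j\in I}(h_{N,j}-\xi_j)+m_I(\Omega)\Big\},\\
g_N(\xi)&=\min_{I\in\mathcal I_u}\Big\{\max_{j\in I}(h_{N,j}-\xi_j)-m_I(\Omega)\Big\}.
\end{align*}
The function $\Phi$ commutes with minima and maxima, and $\sup_x|\Phi(rx+m')-\Phi(x+m)|\to0$ as $(r,m')\to(1,m)$. Therefore
\[
(H_l(\theta_N),H_u(\theta_N))=\big(\Phi(f_N(Y_N)),\Phi(g_N(Y_N))\big)+o_p(1).
\]

Both $f_N$ and $g_N$ are $1$-Lipschitz for the maximum norm. The rows of $\Omega^{1/2}$ are unit vectors, so $f_N(\Omega^{1/2}\,\cdot)$ and $g_N(\Omega^{1/2}\,\cdot)$ satisfy Definition \ref{def:LBS}(a).

Since $\theta_N\ge\theta_l(P_N)$, some $I\in\mathcal I_l$ has $h_{N,j}\ge0$ for all $j\in I$. For this $I$, $f_N(\xi)<0$ implies $\max_{j\in I}\xi_j>m_I(\Omega)$. Similarly, some $I'\in\mathcal I_u$ has $h_{N,j}\le0$ for all $j\in I'$, and $g_N(\xi)>0$ implies $\max_{j\in I'}(-\xi_j)>m_{I'}(\Omega)$. For $\xi=\Omega^{1/2}Z$, each of these events has probability at most $1/2$. Thus Definition \ref{def:LBS}(b) holds, and Lemma \ref{lem:approx} completes this part.

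\underline{Part (c).} Fix sequences as in part (b), and pass to a further subsequence with $\Sigma(P_N)\to\Sigma$. Let $Y_N=\sqrt N\Sigma^{-1/2}(\hat\beta-\beta(P_N))$, and let $\nu_N$ be the conditional law of $\sqrt N\Sigma^{-1/2}(\beta^*-\hat\beta)$. Then $Y_N\overset{d}{\to}Z\sim\gamma_d$, and $\nu_N\to\gamma_d$ weakly in probability. The sets
\[
C_{l,N}=\sqrt N\Sigma^{-1/2}\big(\{\ell>\theta_N\}-\beta(P_N)\big),\qquad
C_{u,N}=\sqrt N\Sigma^{-1/2}\big(\{u<\theta_N\}-\beta(P_N)\big)
\]
are convex. Neither contains the origin, because $\theta_N\in\Theta_I(P_N)$.

Weak convergence to $\gamma_d$ implies convergence of probabilities uniformly over convex Borel sets \citep[Theorem 4.2]{Rao}. Consequently,
\begin{align*}
(H_l(\theta_N),H_u(\theta_N))&=\big(1-\nu_N(C_{l,N}-Y_N),\ \nu_N(C_{u,N}-Y_N)\big)\\
&=\Psi_N(Y_N)+o_p(1),
\end{align*}
where $\Psi_N(x)=(1-\gamma_d(C_{l,N}-x),\gamma_d(C_{u,N}-x))$.

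By Lemma \ref{lem:convex}, $\Psi_N=(\Phi(-k_l),\Phi(k_u))$, where each $k\in\{k_l,k_u\}$ is either identically $-\infty$ or is $1$-Lipschitz with $\Pr(k(Z)>0)\le1/2$. If both are finite, the law of $\Psi_N(Z)$ is in $\mathcal L_0$. Otherwise it is in $\mathcal L$, as one sees by replacing $-\infty$ with constants tending to $-\infty$. The maps $\Psi_N$ have a common Lipschitz constant, so Lemma \ref{lem:approx} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
\underline{Part (a).} If $H_l\ge\alpha$ and $H_u\le1-\alpha$ at $\theta$, then $\alpha\le H_l+H_u\le2-\alpha$. Thus $S_\alpha\subseteq CI_\alpha$.

For the second inclusion we may assume $\eta<\alpha$, since otherwise $S_{\alpha-\eta}=\R$. Let $\theta\in CI_\alpha$. By the definition of $\eta$, either $H_u\le\eta$ or $H_l\ge1-\eta$ at $\theta$. In the first case, $H_l\ge\alpha-\eta$ and $H_u\le\eta\le1-\alpha+\eta$. In the second, $H_l\ge\alpha-\eta$ and $H_u\le2-\alpha-H_l\le1-\alpha+\eta$. In both cases $\theta\in S_{\alpha-\eta}$.

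If the pair is ordered, $\theta\in CI_\alpha$ gives $2H_l\ge\alpha$ and $2H_u\le2-\alpha$, so $\theta\in S_{\alpha/2}$.

\underline{Part (b).} The ordering passes to the limit, so $b+Z_2\le a+Z_1$ almost surely. Suppose that $b$ is finite. As in Lemma 4 of BGOV, the centered normal variable $Z_2-Z_1$ is bounded above and hence is zero, which also gives $y\ge0$. Whether or not $b$ is finite, it follows that
\[
H_l(\theta_N)+H_u(\theta_N)\ \overset{d}{\to}\ \Phi(a+Z_1)+\Phi(a-y+Z_1).
\]
The limit is continuous and strictly increasing in $Z_1$, so it has no atoms. By \eqref{eq:G}, it lies in $[\alpha,2-\alpha]$ exactly when $-a-G(y)\le Z_1\le-a+y+G(y)$. This proves \eqref{eq:power}.

\underline{Part (c).} Take $(p,q)\in D$, and let $y=\Phi^{-1}(p)-\Phi^{-1}(q)\ge0$. The pair $(W_l,W_u)=(\Phi(Z),\Phi(Z-y))$ is ordered and its law is in $\mathcal L_0$. If $Z\le\Phi^{-1}(p)$, then $(W_l,W_u)\le(p,q)$. If $Z\ge-\Phi^{-1}(q)$, then $(1-W_u,1-W_l)\le(p,q)$. The rule rejects in both cases, so $\min\{1,p+q\}\le\alpha$.
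\end{proof}

\subsection{Auxiliary results}

\begin{lemma}[Two-sided isoperimetry]\label{lem:iso}
Let $\alpha\in(0,1/2)$. Let $U,V\subseteq\R^d$ be disjoint open sets with $\gamma_d(U)\le1/2$ and $\gamma_d(V)\le1/2$. Let $A\subseteq U$ and $B\subseteq V$ be Borel sets such that
\begin{equation}\label{eq:hyp}
Q(\dist(w,A))+Q(\dist(w,B))\le\alpha\qquad\text{for all }w\notin U\cup V.
\end{equation}
Then $\gamma_d(A\cup B)\le\alpha$.
\end{lemma}

\begin{proof}
Steps 1--4 prove the result for $d=1$. Step 5 extends it to $d\ge2$.

\medskip\noindent\underline{Step 1: Preliminaries.} Shrinking $A$ and $B$ preserves \eqref{eq:hyp}, so by inner regularity we may take them compact. Let $R=A\cup B$ and $z=Q^{-1}(\alpha)>0$. Call a point \emph{neutral} if it is outside $U\cup V$. Every finite endpoint of a component of $U$ or $V$ is neutral, because these sets are open and disjoint. By \eqref{eq:hyp}, every neutral point is at distance at least $z$ from $R$.

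For $w\ge0$ and $r\in[0,\infty]$, log-concavity of $Q$ gives
\begin{equation}\label{eq:lc}
Q(w+r)\le2Q(w)Q(r).
\end{equation}
Since $\phi(w-s)\ge\phi(w+s)$ for $w,s\ge0$, it follows that
\begin{equation}\label{eq:side}
\gamma(w-r,w)\ \ge\ \gamma(w,w+r)\ \ge\ Q(w)\,(1-2Q(r)).
\end{equation}

A \emph{gap} is a component of $\R\setminus R$. A gap is \emph{pure} if both of its endpoints are in $A$ or both are in $B$, and \emph{mixed} otherwise. In particular, unbounded gaps are mixed. If a neutral point $w$ lies in a mixed gap $(x_1,x_2)$, then \eqref{eq:hyp} gives
\begin{equation}\label{eq:mixed}
Q(w-x_1)+Q(x_2-w)\le\alpha .
\end{equation}
If also $w\ge0$, applying \eqref{eq:side} on both sides of $w$ gives
\begin{equation}\label{eq:gap}
\gamma(x_1,x_2)\ \ge\ 2(1-\alpha)Q(w).
\end{equation}

The hypotheses are unchanged if we reflect the line or exchange $(A,U)$ with $(B,V)$. We use both symmetries below.

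\medskip\noindent\underline{Step 2: A bound on a half-line.} Let $w\ge0$ be neutral, and suppose that the right endpoint of its gap is in $A$. We claim that
\begin{equation}\label{eq:half}
\gamma\big(R\cap(w,\infty)\big)\ \le\ 2\alpha\,\gamma\big(U\cap(w,\infty)\big).
\end{equation}
Let $y$ be the smallest point of $B\cap(w,\infty)$, with $y=\infty$ if there is none. The set $A\cap(w,y)$ is compact and nonempty. It therefore meets finitely many components $(u_1,v_1),\dots,(u_k,v_k)$ of $U$, which we list from left to right. They are contained in $(w,y)$, since $w,y\notin U$. By \eqref{eq:lc}, $Q(u_i+z)\le2\alpha Q(u_i)$ for each $i$.

For $i<k$, the nonempty set $R\cap(u_i,v_i)$ lies in $[u_i+z,v_i)$. Hence
\[
\gamma\big(R\cap(u_i,v_i)\big)\ \le\ 2\alpha Q(u_i)-Q(v_i)\ \le\ 2\alpha\,\gamma(u_i,v_i).
\]
The rest of $R\cap(w,\infty)$ is $R\cap(u_k,\infty)$, which lies in $[u_k+z,\infty)$. If $v_k=\infty$, its measure is at most $2\alpha\,\gamma(u_k,v_k)$. If $v_k<\infty$, the gap of the neutral point $v_k$ runs from a point of $A\cap(u_k,v_k)$ to $y$. This gap is mixed and is contained in $[u_k+z,\infty)$. Thus
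\[
\gamma\big(R\cap(u_k,\infty)\big)\ \overset{(1)}{\le}\ 2\alpha Q(u_k)-2(1-\alpha)Q(v_k)\ \overset{(2)}{\le}\ 2\alpha\,\gamma(u_k,v_k),
\]
where (1) holds by \eqref{eq:gap}, and (2) by $\alpha<1/2$. Summing over $i$ proves \eqref{eq:half}.

\medskip\noindent\underline{Step 3: The origin lies in a component of $U$ or $V$ that meets $R$.} By symmetry, let this be a component $I=(w_1,w_2)$ of $U$. Since $w_1<0<w_2$ and $\gamma(I)\le1/2$, both endpoints are finite. Fix $x\in A\cap I$. We claim that
\begin{equation}\label{eq:right}
\gamma\big((x,\infty)\setminus R\big)\ \ge\ 2(1-\alpha)Q(w_2)-2\alpha\,\gamma\big(U\cap(w_2,\infty)\big).
\end{equation}
The gap of $w_2$ is contained in $(x,\infty)$, and its left endpoint is in $A$. If this gap is mixed, \eqref{eq:right} follows from \eqref{eq:gap}. If it is pure, Step 2 gives
\[
\gamma\big((w_2,\infty)\setminus R\big)\ \ge\ Q(w_2)-2\alpha\,\gamma\big(U\cap(w_2,\infty)\big).
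\]
In addition, $(w_2-z,w_2)$ is contained in $(x,\infty)\setminus R$ and has measure at least $(1-2\alpha)Q(w_2)$, by \eqref{eq:side}. Adding the two bounds gives \eqref{eq:right}.

Now add \eqref{eq:right} to its mirror image on $(-\infty,x)$. Since $Q(-w_1)+Q(w_2)=1-\gamma(I)$, we obtain
\begin{align*}
1-\gamma(R)\ &\ge\ 2(1-\alpha)(1-\gamma(I))-2\alpha\,(\gamma(U)-\gamma(I))\\
&=\ 2(1-\alpha)(1-\gamma(U))+(2-4\alpha)(\gamma(U)-\gamma(I))\ \ge\ 1-\alpha,
\end{align*}
where the last step uses $\gamma(I)\le\gamma(U)\le1/2$ and $\alpha<1/2$.

\medskip\noindent\underline{Step 4: The remaining case.} Now $0\notin R$. Let $(x_1,x_2)$ be the gap containing $0$. This gap contains neutral points $w_1\le0\le w_2$. Indeed, if $0$ is neutral, take $w_1=w_2=0$. Otherwise take the endpoints of the component of $U$ or $V$ containing $0$. They are finite as in Step 3, and $[w_1,w_2]$ does not meet $R$.

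Suppose that the gap is mixed. The left-hand side of \eqref{eq:mixed} is convex in $w\in(x_1,x_2)$ and is at most $\alpha$ at $w_1$ and $w_2$. It is therefore at most $\alpha$ at $0$, and so $\gamma(R)\le Q(-x_1)+Q(x_2)\le\alpha$.

Suppose that the gap is pure, say with both endpoints in $A$. Step 2 at $w_2$ and its mirror image at $w_1$ give $\gamma(R)\le2\alpha\,\gamma(U)\le\alpha$. This completes the proof for $d=1$.

\medskip\noindent\underline{Step 5: Higher dimensions.} We use Theorem 1.2 of \citet{Kl}. The space $(\R^d,\gamma_d)$ satisfies its curvature condition $CD(1,\infty)$, and for $d\ge2$ the theorem gives the following.

\begin{quote}
Let $h$ be a bounded Borel function with $\int h\,d\gamma_d=0$. There are a measure $\nu$ on an index set and measures $\mu_\iota$ on $\R^d$ such that $\gamma_d(E)=\int\mu_\iota(E)\,d\nu(\iota)$ for every Borel set $E$. For $\nu$-almost every $\iota$, we have $\int h\,d\mu_\iota=0$, and $\mu_\iota$ is either supported on one point or is the image, under an isometric embedding of an open interval, of a measure with density $e^{-\psi}$, where $\psi$ is smooth and $\psi''\ge1$.
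\end{quote}

Since $\gamma_d$ has no atoms, there is a Borel set $K$ with $U\subseteq K\subseteq V^c$ and $\gamma_d(K)=1/2$. Apply the theorem to $h=1_K-1/2$. Almost every $\mu_\iota$ has finite mass, and those of mass zero can be ignored. For the others, let $\bar\mu_\iota$ be the normalized measure. Then $\bar\mu_\iota(K)=1/2$. Hence $\bar\mu_\iota$ is not a point mass, $\bar\mu_\iota(U)\le1/2$, and $\bar\mu_\iota(V)\le1/2$.

By Lemma \ref{lem:transport}, $\bar\mu_\iota$ is the image of $\gamma$ under a $1$-Lipschitz map $T:\R\to\R^d$. The sets $T^{-1}(U)$ and $T^{-1}(V)$ are open and disjoint, and each has $\gamma$-measure at most $1/2$. Also, $\dist(w,T^{-1}(E))\ge\dist(T(w),E)$ for every set $E$, so the preimages of $A,B,U,V$ satisfy \eqref{eq:hyp}. The case $d=1$ gives $\mu_\iota(A\cup B)\le\alpha\,\mu_\iota(\R^d)$. Integrating with respect to $\nu$ proves the lemma.
\end{proof}

The next lemma is the one-dimensional case of the contraction theorem of \citet{Ca}. We include a proof for completeness.

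\begin{lemma}\label{lem:transport}
Let $F$ be the distribution function of a probability density $e^{-\psi}$ on an open interval, where $\psi$ is smooth and $\psi''\ge1$. Then $F^{-1}\circ\Phi$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
For $p\in(0,1)$, let $L(p)=e^{-\psi(F^{-1}(p))}$ and $L_0(p)=\phi(\Phi^{-1}(p))$. Differentiation gives $L''=-\psi''(F^{-1})/L\le-1/L$ and $L_0''=-1/L_0$. Suppose that $L-L_0$ is negative somewhere. Since $L>0$ and $L_0$ vanishes at $0$ and $1$, the difference attains a negative minimum in $(0,1)$. At that point $(L-L_0)''\le1/L_0-1/L<0$, which is impossible at a minimum. Thus $L\ge L_0$, and $(F^{-1}\circ\Phi)'=(L_0/L)\circ\Phi\in(0,1]$.
\end{proof}

Both ingredients of the following lemma are standard. The half-space comparison is used for posterior probabilities by \citet{KZ}.

\begin{lemma}\label{lem:convex}
Let $C\subseteq\R^d$ be a convex Borel set with $0\notin C$, and let $k(x)=\Phi^{-1}(\gamma_d(C-x))$. Either $k\equiv-\infty$, or $k$ is $1$-Lipschitz and $\gamma_d(\{k>0\})\le1/2$.
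\end{lemma}

\begin{proof}
If $C$ has Lebesgue measure zero, then $k\equiv-\infty$. Otherwise $p(x)=\gamma_d(C-x)$ is positive and smooth. By separation, $C\subseteq\{y:v'y\ge0\}$ for some unit vector $v$. Hence $k(x)\le v'x$, so $k$ is finite and $\gamma_d(\{k>0\})\le1/2$.

For a unit vector $e$ and $Z\sim\gamma_d$,
\[
e'\nabla p(x)=E\big[e'Z\,1\{x+Z\in C\}\big]\ \le\ E\big[e'Z\,1\{e'Z\ge-k(x)\}\big]=\phi(k(x)).
\]
The inequality holds because both events have probability $p(x)$, and the second collects the largest values of $e'Z$. Therefore $\|\nabla k\|=\|\nabla p\|/\phi(k)\le1$.
\end{proof}

\begin{lemma}\label{lem:approx}
Suppose that $W_N=\Psi_N(Y_N)+o_p(1)$, where $Y_N\overset{d}{\to}Y$ and the nonrandom maps $\Psi_N$ into $[0,1]^2$ have a common Lipschitz constant. If the law of $\Psi_N(Y)$ is in $\mathcal L$ for every $N$, then every subsequential limit law of $W_N$ is in $\mathcal L$.
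\end{lemma}

\begin{proof}
Let $\chi$ be bounded and Lipschitz. The functions $\chi\circ\Psi_N$ are uniformly bounded and uniformly Lipschitz, so $E\chi(\Psi_N(Y_N))-E\chi(\Psi_N(Y))\to0$. Hence $E\chi(W_N)-E\chi(\Psi_N(Y))\to0$. Any subsequential limit law of $W_N$ is thus also one of $\Psi_N(Y)$, and $\mathcal L$ is closed.
\end{proof}

\subsection{Examples in which coverage fails}\label{sec:fail}

\begin{example}
Ordering and one-sided validity are not enough. Let $W$ be uniform on $(0,1)$, and set $W_l=W$ and $W_u=W\,1\{W>1/2\}$. Then $W_u\le W_l$, and both $W_l$ and $1-W_u$ are valid $p$-values. The rule \eqref{eq:CI} rejects when $W<\alpha$ or $W>1-\alpha/2$, which has probability $3\alpha/2$.
\end{example}

\begin{example}
Theorem \ref{thm:gauss} fails for every $\alpha\in(1/2,1)$. The constants $f\equiv0$ and $g\equiv-n$ satisfy Definition \ref{def:LBS}, and $\Phi(f)+\Phi(g)<\alpha$ for large $n$. The rule then rejects with probability one.
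\end{example}

\end{document}
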